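\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\O}{{\mathcal O}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}

\def\geq{\geqslant}
\def\leq{\leqslant}

\begin{document}

\title[On varieties of small $\Delta$--genus]{On varieties whose $\Delta$--genus is smaller than their dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we prove that a normal projective variety of dimension $n$, carrying an ample and globally generated line bundle $L$ with $h^0(L)>L^n$, is simply connected. The result holds in any characteristic and the bound is sharp. It contains both the theorem of Gaffney and Lazarsfeld on branched coverings of $\p^n$ and the theorem of Ionescu on the fundamental group of manifolds of small degree. In particular, any normal projective variety of degree at most twice its dimension is simply connected. We also prove two theorems of Barth type whose range is governed by the $\Delta$--genus.
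\end{abstract}

\maketitle

\section{Introduction}

In this paper we consider pairs $(X,L)$, where $X$ is an irreducible, normal, projective variety of dimension $n\geq 1$ and $L$ is an ample and globally generated line bundle on $X$. We are interested in the restrictions imposed on the topology of $X$ by Fujita's \emph{$\Delta$--genus}
$$
\Delta=\Delta(X,L)=n+L^n-h^0(X,L)
$$
(see \cite{Fu}), when this is small with respect to $n$.

The starting point of the subject is the theorem of Barth and Larsen \cite{BL}, dating from 1972, according to which a smooth complex variety $X\subset \p^r$ of codimension smaller than $n$ is simply connected. A few years later the connectedness theorem of Fulton and Hansen \cite{FH}, with Deligne's topological refinement, showed that smoothness plays no role in this statement (see \cite{FL}). With the same tool, Gaffney and Lazarsfeld proved in 1980 that a normal variety with a finite morphism of degree at most $n$ onto $\p^n$ is simply connected (see \cite{GL}, and \cite[\S 6]{FL} for the topological fundamental group).

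A third theorem of this kind was found by Ionescu \cite{Io}, in answering a question of Zak: a smooth, non--degenerate complex variety $X\subset \p^r$ of degree $d\leq r$ is simply connected. For linearly normal varieties the hypothesis reads $\Delta<n$. Ionescu observes that this is a statement of Barth--Larsen type, with the $\Delta$--genus in the place of the codimension, and he indicates the two theorems above as its ancestors. He also stresses that his proof is not topological. It goes through adjunction theory and a classification, which shows that $X$ is either rational or Fano. Kwak and Park \cite{KP} later extended the classification to smooth complex varieties of degree $d\leq r+2$.

This leaves open whether the inequality $\Delta<n$ forces simple connectedness in the generality of the two older theorems, i.e., for singular varieties, for finite morphisms rather than embeddings, and in any characteristic. In this generality one cannot argue as in \cite{Io}, because $X$ may well be of general type: this already happens for double covers of $\p^n$ with $\Delta=1$. Our main result answers the question affirmatively.

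\begin{theorem}\label{thm:main1}
Let $X$ be an irreducible, normal, projective variety of dimension $n$ over an algebraically closed field, and let $L$ be an ample and globally generated line bundle on $X$. Assume that $\Delta(X,L)<n$, i.e., that
$$
h^0(X,L)>L^n.
$$
Then $X$ has no non--trivial connected finite \'etale covering. If the ground field is $\C$, the topological fundamental group of $X$ is trivial.
\end{theorem}

If $X\longrightarrow \p^n$ is finite of degree at most $n$, the pull--back of $\O_{\p^n}(1)$ satisfies the hypothesis, so we recover the theorem of Gaffney and Lazarsfeld. If $X$ is smooth and complex and $L$ is very ample, we recover Ionescu's theorem on the fundamental group, with a proof that requires no classification. The bound is sharp for all $n$, and the statement fails if $X$ is not normal, or if $L$ is only ample, or only big and globally generated (see Remark \ref{rem:sharp}).

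The proof is given in \S \ref{sec:proof1}, after \S \ref{sec:basic}, where we fix the notation, and \S \ref{sec:ram}, which deals with ramification. It rests on two observations. The first is that, for a tower of coverings of $\p^n$, the argument of Gaffney and Lazarsfeld can be arranged so as to involve the sum of the degrees instead of their product. This settles the case in which the map defined by $L$ is not birational to its image. The second is that, if the map is birational, the projection from a general point of $X$ changes neither the $\Delta$--genus nor the fundamental group.

We single out three consequences.

\begin{corollary}\label{cor:emb}
Let $X\subseteq \p^r$ be an irreducible, normal, non--degenerate projective variety of dimension $n$ and degree $d\leq \max\{r,2n\}$. Then $X$ is simply connected. Hence $2n+1$ is the minimal degree of a normal projective variety of dimension $n$ which is not simply connected.
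\end{corollary}

\begin{corollary}\label{cor:vb}
Let $B$ be an irreducible, normal, projective variety which is not simply connected, and let $\mathcal E$ be an ample and globally generated vector bundle on $B$. Then $h^0(B,\mathcal E)\leq s(\mathcal E)$, where $s(\mathcal E)$ is the top self--intersection of $\O_{\p(\mathcal E)}(1)$.
\end{corollary}

For a curve of positive genus this is the inequality $h^0(B,\mathcal E)\leq \deg(\mathcal E)$, which is one of the ingredients of \cite{Io}.

\begin{corollary}\label{cor:reg}
Let $(X,L)$ be as in Theorem \ref{thm:main1}, over $\C$. If the singular locus of $X$ has codimension at least $\Delta+2$, then the smooth locus of $X$ is simply connected.
\end{corollary}

Next we turn to higher cohomology, over $\C$. Lazarsfeld proved in \cite{La} that a smooth covering of degree $d$ of $\p^n$ has the same complex cohomology as $\p^n$ in degrees $i\leq n+1-d$. For a pair $(X,L)$ this gives the range $i\leq n-\Delta-c$, where $c=h^0(X,L)-n-1$. We show that the term $c$ can be removed in two situations. The first concerns the structure sheaf (see \S \ref{sec:proof2}).

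\begin{theorem}\label{thm:main2}
Let $X$ be an irreducible complex projective variety of dimension $n$ with rational singularities, and let $L$ be an ample and globally generated line bundle on $X$. Then $H^i(X,\O_X)=0$ for $0<i\leq n-\Delta(X,L)$.
\end{theorem}

For singular cohomology some restriction is needed, since the Segre variety $\p^1\times \p^{n-1}$ has $\Delta=0$. In \S \ref{sec:proof3} we prove the following:

\begin{theorem}\label{thm:main3}
Let $X$ be an irreducible, normal, complex projective variety of dimension $n$ which is a local complete intersection. Let $L$ be an ample and globally generated line bundle on $X$, such that the morphism defined by $|L|$ is not birational to its image. Then, for $i\leq n-\Delta(X,L)$, the group $H^i(X,\Z)$ is zero if $i$ is odd, and is freely generated by $c_1(L)^{i/2}$ if $i$ is even.

In particular, if $X$ is smooth and $\Delta(X,L)\leq n-2$, then ${\rm Pic}(X)=\Z\cdot L$.
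\end{theorem}

Unlike Theorems \ref{thm:main1} and \ref{thm:main2}, this statement does not cover all $L$. For $X$ smooth and $L$ very ample one has the results of \cite{Io}, but we do not know what the exceptions are when $|L|$ defines a birational morphism which is not an embedding.

\section{Basic definitions}\label{sec:basic}

Varieties are reduced and irreducible, defined over an algebraically closed field, and points are closed points. A variety is \emph{simply connected} if all its finite \'etale coverings are trivial. Over $\C$ we require in addition that all its topological coverings be trivial. Projective bundles parametrize quotients of rank one.

By a \emph{pair} $(X,L)$ we mean a normal projective variety $X$ of dimension $n\geq 1$ with an ample and globally generated line bundle $L$. We attach to it:
\begin{itemize}
\item the finite morphism $\varphi: X\longrightarrow \p^r$ defined by $|L|$, where $r=h^0(X,L)-1$;
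\item its image $Y$, which is non--degenerate, of codimension $c=r-n$ and degree $e$;
\item the degree $k$ of $\varphi: X\longrightarrow Y$.
\end{itemize}
Setting $d=L^n=ke$, we have
$$
\Delta=d-c-1.
$$
Since $e\geq c+1$, we have $\Delta\geq (k-1)e$. As $(k-1)e-(k+e-2)=(k-2)(e-1)$, it follows that
\begin{equation}\label{eq:delta}
\Delta\geq (k-1)+(e-1)\qquad \text{if } k\geq 2.
\end{equation}

A \emph{tower} is a sequence
$$
X=X_m\longrightarrow X_{m-1}\longrightarrow \cdots \longrightarrow X_0=\p^n
$$
of finite surjective morphisms of normal varieties. If $k_j$ is the degree of $X_j\longrightarrow X_{j-1}$, we call $\sum_{j=1}^m(k_j-1)$ the \emph{weight} of the tower. A pair gives rise to the tower
\begin{equation}\label{eq:tower}
X\longrightarrow Y^\nu\longrightarrow \p^n
\end{equation}
of weight $(k-1)+(e-1)$, where $Y^\nu$ is the normalization of $Y$ and the second map is induced by a general linear projection. The pull--back of $\O_{\p^n}(1)$ to $X$ is $L$.

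Finally, a finite morphism $f: X\longrightarrow \p^N$ is said to be \emph{injective along} a closed subvariety $R\subseteq X$ if $f^{-1}(f(x))=\{x\}$, as a set, for all $x\in R$. If $N=n$ this means that $f$ is totally ramified along $R$.

\section{The ramification theorem}\label{sec:ram}

The aim of this section is the following statement, which for $m=1$ is due to Gaffney and Lazarsfeld \cite{GL}.

\begin{theorem}[The Ramification Theorem]\label{thm:ram}
Let $f: X\longrightarrow \p^n$ be the composition of a tower of weight $w\leq n$. Then $f$ is injective along a closed subvariety $R\subseteq X$ of dimension at least $n-w$. If $w<n$, then $X$ is simply connected.
\end{theorem}

\subsection{Preliminary results}

We will use the connectedness theorem of Fulton--Hansen and Deligne in the following form (see \cite{FH} and \cite[Thm. 3.1]{FL}).

\begin{theorem}\label{thm:conn}
Let $Z$ be a projective variety with $\dim(Z)>N$, let $Z\longrightarrow \p^N\times \p^N$ be a finite morphism and let $Z_0$ be the preimage of the diagonal. Then $Z_0$ is connected. If the ground field is $\C$ and $Z$ is normal, then $\pi_1(Z_0)\longrightarrow \pi_1(Z)$ is surjective.
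\end{theorem}

The next lemma is the argument of \cite[\S\S 5--6]{FL}. We include the proof, which is short.

\begin{lemma}\label{lem:inj}
Let $X$ be a normal projective variety of dimension $n$ and let $f: X\longrightarrow \p^N$ be a finite morphism, injective along a closed subvariety $R$ with $\dim(R)>N-n$. Then $X$ is simply connected.
\end{lemma}

\begin{proof}
Let $X'\longrightarrow X$ be a connected finite \'etale covering. Then $X'$ is normal, hence irreducible. Let $R'$ be an irreducible component of the preimage of $R$. By Theorem \ref{thm:conn}, $R'\times_{\p^N}X'$ is connected. By the hypothesis on $R$, it has the same points as $R'\times_XX'$, which is an \'etale covering of $R'$ with a section. So this covering has degree 1, and the same is true for $X'\longrightarrow X$.

Over $\C$, let $R^\nu$ be the normalization of $R$ and apply Theorem \ref{thm:conn} to $R^\nu\times X$. The preimage of the diagonal is the graph of $R^\nu\longrightarrow X$. Hence we get a surjection
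$$
\pi_1(R^\nu)\longrightarrow \pi_1(R^\nu)\times \pi_1(X)
$$
whose first component is the identity. This forces $\pi_1(X)$ to be trivial.
\end{proof}

Now fix a tower, and denote by $f_j: X_j\longrightarrow \p^n$ the composed maps. Let $\pi: W\longrightarrow \p^n$ be the normalization of $\p^n$ in a finite normal extension of its function field containing the function field of $X$. The automorphism group $\Gamma$ of this extension acts on $W$, transitively on each fibre of $\pi$. This does not require the extension to be separable. Let $u_j: W\longrightarrow X_j$ be the natural surjection, and consider the finite set of morphisms
$$
\mathcal G_j=\{u_j\circ \gamma \ : \ \gamma\in \Gamma\}.
$$
By transitivity, we have
\begin{equation}\label{eq:fibre}
f_j^{-1}(\pi(t))=\{g(t)\ :\ g\in \mathcal G_j\}\qquad \text{for all } t\in W.
\end{equation}
Given a closed subvariety $T\subseteq W$, we denote by $N_j(T)$ the number of distinct restrictions to $T$ of the maps in $\mathcal G_j$. The set \eqref{eq:fibre} has at most $N_j(T)$ elements for all $t\in T$, and exactly $N_j(T)$ for $t\in T$ general.

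\begin{lemma}\label{lem:cut}
If $\dim(T)\geq 1$ and $N_j(T)\geq 2$, there is a closed subvariety $T'\subset T$ of codimension 1 with $N_j(T')<N_j(T)$.
\end{lemma}

\begin{proof}
Let $g_1,\ldots, g_N$ be the distinct restrictions to $T$ of the maps in $\mathcal G_j$, and let $S$ be the union of the proper closed subsets $\{g_a=g_b\}$ of $T$, for $a\neq b$. On each irreducible component of $S$ two of the maps coincide, so it suffices to prove that $S$ has a component of codimension 1 in $T$.

Suppose this is not the case. Since $T$ is projective, there is a complete irreducible curve $C\subseteq T$ disjoint from $S$. By \eqref{eq:fibre}, the set $C\times_{\p^n}X_j$ is the union of the graphs of $g_1,\ldots,g_N$ over $C$, and these graphs are pairwise disjoint. This contradicts Theorem \ref{thm:conn}, applied to the variety $C\times X_j$ of dimension $n+1$.
\end{proof}

\subsection{Proof of the ramification theorem}

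\begin{proof}[Proof of Theorem \ref{thm:ram}]
We construct closed subvarieties $W=T_0\supseteq T_1\supseteq \cdots \supseteq T_m$ such that
$$
N_j(T_j)=1\quad \text{and}\quad \dim(T_j)\geq n-\sum_{i=1}^j(k_i-1).
$$
Suppose we have $T_{j-1}$. For $t\in T_{j-1}$ there is only one point of $X_{j-1}$ over $\pi(t)$. Since $X_{j-1}$ is normal, there are at most $k_j$ points of $X_j$ over this point. Hence $N_j(T_{j-1})\leq k_j$. Moreover $\dim(T_{j-1})\geq k_j-1$, because $w\leq n$. So we obtain $T_j$ by applying Lemma \ref{lem:cut} at most $k_j-1$ times.

By \eqref{eq:fibre}, $f$ is injective along $R=u_m(T_m)$, which has dimension at least $n-w$. The last assertion follows from Lemma \ref{lem:inj}.
\end{proof}

\section{Proof of Theorem \ref{thm:main1}}\label{sec:proof1}

In this section $(X,L)$ is a pair, and we keep the notation of \S \ref{sec:basic}.

\subsection{The case $k\geq 2$}

\begin{proposition}\label{prop:nonbir}
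If $k\geq 2$ and $\Delta<n$, then $X$ is simply connected.
\end{proposition}

\begin{proof}
By \eqref{eq:delta}, the tower \eqref{eq:tower} has weight at most $\Delta<n$, so Theorem \ref{thm:ram} applies.
\end{proof}

\subsection{The case $k=1$}

Here we project $X$ from a general point of it. This operation is classical (see \cite{No} for a systematic treatment in the case of smooth embedded varieties). What matters for us is that, after Stein factorization, it contracts only isolated lines in each fibre, however singular $Y$ may be. First we record a standard fact.

\begin{lemma}\label{lem:desc}
Let $\psi: Z\longrightarrow Z'$ be a surjective morphism of projective varieties with connected fibres. If $Z$ is simply connected, so is $Z'$. The converse holds if every fibre of $\psi$, with its reduced structure, is a point or is isomorphic to $\p^1$.
\end{lemma}

\begin{proof}
The pull--back of a connected covering of $Z'$ is connected, whence the first assertion.

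For the converse, take a covering of $Z$ and let $\mathcal S$ be its sheaf of sections, in the \'etale topology or, over $\C$, in the classical one. The covering is trivial on each fibre of $\psi$. By proper base change, its sections on a fibre extend over the preimage of a neighbourhood $U$ of the corresponding point of $Z'$, so the covering is trivial on $Z\times_{Z'}U$. For an infinite topological covering the same conclusion holds because the fibre is compact and is a deformation retract of a neighbourhood. Since the fibres are connected, it follows that $\psi_*\mathcal S$ is locally constant and that $\psi^*\psi_*\mathcal S\cong \mathcal S$. If $Z'$ is simply connected, $\psi_*\mathcal S$ is constant, hence so is $\mathcal S$.
\end{proof}

\begin{proposition}\label{prop:proj}
Suppose that $k=1$ and $d\geq 2$. Then there is a pair $(X',L')$ of dimension $n$, with
$$
(L')^n=d-1\quad \text{and}\quad \Delta(X',L')=\Delta(X,L),
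$$
such that, if $X'$ is simply connected, so is $X$.
\end{proposition}

\begin{proof}
Since $\varphi: X\longrightarrow Y$ is finite and birational, we can choose a smooth point $y\in Y$ such that $\varphi$ is an isomorphism over a neighbourhood of $y$ in $Y$. The scheme $\varphi^{-1}(y)$ is then a reduced point $p$, at which $X$ is smooth. Let $\sigma: \tilde X\longrightarrow X$ be the blow--up of $p$, with exceptional divisor $E$. The variety $\tilde X$ is normal. Set $M=\sigma^*L\otimes \O_{\tilde X}(-E)$.

The sections of $L$ vanishing at $p$ generate $L\otimes \mathcal I_p$. Therefore $M$ is globally generated, and
$$
h^0(\tilde X,M)=r,\qquad M^n=d-1>0.
$$
Let $\mu: \tilde X\longrightarrow \p^{r-1}$ be the morphism defined by $|M|$. It resolves the composition of $\varphi$ with the projection from $y$, and $(\sigma,\mu)$ embeds $\tilde X$ in $X\times \p^{r-1}$. Consider the Stein factorization
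$$
\tilde X\stackrel{\psi}{\longrightarrow} X'\longrightarrow \p^{r-1}
$$
of $\mu$, and let $L'$ be the pull--back of $\O_{\p^{r-1}}(1)$ to $X'$. Then $X'$ is normal and $L'$ is ample and globally generated. As $M^n>0$, the morphism $\psi$ is birational. Hence $(L')^n=d-1$ and $h^0(X',L')=r$, so that $\Delta(X',L')=\Delta(X,L)$.

We claim that a positive dimensional fibre $\Phi$ of $\psi$, with its reduced structure, is isomorphic to $\p^1$. The point $\mu(\Phi)$ corresponds to a line $\ell\subseteq \p^r$ through $y$, and $\sigma$ embeds $\Phi$ in $\varphi^{-1}(\ell)$. Since $\Phi$ is connected and $\varphi$ is finite, every irreducible component of $\sigma(\Phi)$ is a curve mapping onto $\ell$. But $\varphi$ is a closed embedding over a neighbourhood of $y$ in $\p^r$, and this neighbourhood contains a dense open subset of $\ell$. So there is only one component, and it maps birationally to $\ell$. A finite birational morphism from a variety onto a smooth curve is an isomorphism, and the claim follows.

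If $X'$ is simply connected, Lemma \ref{lem:desc}, applied first to $\psi$ and then to $\sigma$, shows that $\tilde X$ and $X$ are simply connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
We proceed by induction on $d$. If $d=1$, then $X\cong \p^n$. Let $d\geq 2$. If $k\geq 2$, we apply Proposition \ref{prop:nonbir}. If $k=1$, the pair $(X',L')$ of Proposition \ref{prop:proj} has degree $d-1$ and $\Delta$--genus smaller than $n$. So $X'$ is simply connected by induction, and therefore $X$ is simply connected.
\end{proof}

\begin{remark}\label{rem:sharp}
The following examples show that the hypotheses of Theorem \ref{thm:main1} cannot be relaxed. In (b)--(d) we work over $\C$.\medskip

(a) {\bf The bound.} Let $\mathcal E$ be a semistable vector bundle of rank $n$ and degree $d\geq n+1$ on an elliptic curve; such bundles exist for all $n$ and $d$ by \cite{At}. A semistable bundle of positive degree on an elliptic curve is ample and has $h^1=0$. Hence $\mathcal E$ is ample and globally generated, with $h^0(\mathcal E)=d$. The pair $(\p(\mathcal E),\O_{\p(\mathcal E)}(1))$ has degree $d$ and $\Delta=n$, and $\p(\mathcal E)$ is not simply connected. If $d\geq 2n+1$, the same vanishing shows that $\O_{\p(\mathcal E)}(1)$ is very ample.\medskip

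(b) {\bf Normality.} The general projection to $\p^4$ of a smooth rational normal scroll of degree 4 in $\p^5$ is obtained from the scroll by identifying two points. It has $d=r=4$ and fundamental group $\Z$.\medskip

(c) {\bf Ampleness.} On the minimal desingularization of the cone in $\p^3$ over a smooth plane cubic, the pull--back of $\O_{\p^3}(1)$ is big and globally generated, with $\Delta=1$. This surface is irregular.\medskip

(d) {\bf Global generation.} On any smooth projective surface $S$, take a general pencil in a sufficiently ample linear system. All its members are reduced and irreducible, and any two of them meet transversally. Let $X$ be the blow--up of $S$ at all base points but one, and let $L$ be the class of the proper transform of the pencil. Then $L^2=1$ and $h^0(X,L)\geq 2$, so $\Delta\leq 1$. An irreducible curve $C$ with $L\cdot C=0$ would be contained in a member of the pencil, hence equal to it, which is impossible as $L^2=1$. So $L$ is ample, and $\pi_1(X)\cong \pi_1(S)$. Thus a single base point is enough to destroy the conclusion.
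\end{remark}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor:emb}]
If $r<2n$, apply Lemma \ref{lem:inj} to the inclusion $X\subseteq \p^r$, with $R=X$; this is the case treated in \cite{FH, FL}. If $r\geq 2n$, then $d\leq r<h^0(X,\O_X(1))$ and Theorem \ref{thm:main1} applies. The degree $2n+1$ is attained by Remark \ref{rem:sharp}(a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:vb}]
The variety $\p(\mathcal E)$ is normal, and it is not simply connected by Lemma \ref{lem:desc}. The assertion follows by applying Theorem \ref{thm:main1} to $\O_{\p(\mathcal E)}(1)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:reg}]
Let $Z$ be the intersection of $n-\Delta-1$ general members of $|L|$. It is a smooth variety of dimension $\Delta+1$, contained in the smooth locus $X_{\rm reg}$. Passing to a general member does not change the degree and decreases $h^0$ by at most 1. Hence $\Delta(Z,L_{|Z})\leq \Delta$, and $Z$ is simply connected by Theorem \ref{thm:main1}. On the other hand, by the Bertini theorem for fundamental groups \cite[Thm. 1.1]{FL}, the map $\pi_1(Z)\longrightarrow \pi_1(X_{\rm reg})$ is surjective, since $Z$ is a general linear section of positive dimension.
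\end{proof}

The normalized cone over a scroll as in Remark \ref{rem:sharp}(a) shows that codimension $\Delta+1$ would not suffice in Corollary \ref{cor:reg}.

\section{Proof of Theorem \ref{thm:main2}}\label{sec:proof2}

From now on the ground field is $\C$. In this section $(X,L)$ is a pair such that $X$ has rational singularities. Then $X$ is Cohen--Macaulay, and the Kawamata--Viehweg theorem on a desingularization gives
\begin{equation}\label{eq:kod}
H^j(X,L^{-t})=0\qquad \text{for } j<n \text{ and } t>0.
\end{equation}

Let $x_0,\ldots,x_n,y_1,\ldots,y_c$ be a general basis of $H^0(X,L)$. The morphism $f: X\longrightarrow \p^n$ defined by $x_0,\ldots,x_n$ is finite and flat of degree $d$. Lazarsfeld showed in \cite{La}, for $X$ smooth, that the dual of $f_*\O_X/\O_{\p^n}$ is an ample bundle, of rank $d-1$. We follow his method, but we first use the sections $y_1,\ldots,y_c$ to lower the rank. Consider the map
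$$
\iota=(1,y_1,\ldots,y_c): \O_{\p^n}\oplus \O_{\p^n}(-1)^{\oplus c}\longrightarrow f_*\O_X
$$
and let $G$ be its cokernel.

\begin{lemma}\label{lem:bundle}
The map $\iota$ is injective on every fibre. Hence $G$ is a vector bundle of rank $d-c-1=\Delta$.
\end{lemma}

\begin{proof}
After a linear change of $x_0,\ldots,x_n$, it suffices to consider the point $[1:0:\cdots:0]$. Its scheme theoretic preimage $Z$ is defined by $x_1=\cdots=x_n=0$. Since $X$ is Cohen--Macaulay, we have the Koszul resolution
$$
0\longrightarrow L^{1-n}\longrightarrow \cdots \longrightarrow (L^{-1})^{\oplus \binom n2}\longrightarrow \O_X^{\oplus n}\longrightarrow \mathcal I_Z\otimes L\longrightarrow 0.
$$
By \eqref{eq:kod}, $H^j(X,L^{-j})=0$ for $1\leq j\leq n-1$. So $H^0(X,\mathcal I_Z\otimes L)$ is spanned by $x_1,\ldots,x_n$. It follows that $1,y_1/x_0,\ldots,y_c/x_0$ are linearly independent in $H^0(Z,\O_Z)$, which is the assertion.
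\end{proof}

\begin{lemma}\label{lem:ample}
The bundle $G^\vee(-1)$ is globally generated. In particular, if $\Delta>0$, then $G^\vee$ is ample.
\end{lemma}

\begin{proof}
From the exact sequence
\begin{equation}\label{eq:G}
0\longrightarrow \O_{\p^n}\oplus \O_{\p^n}(-1)^{\oplus c}\longrightarrow f_*\O_X\longrightarrow G\longrightarrow 0
\end{equation}
we get $H^0(\p^n,G)=0$. For $1\leq j\leq n-1$, the group $H^j(\p^n,G(-j))$ sits between
$$
H^j(X,L^{-j})\quad \text{and}\quad H^{j+1}\big(\p^n,\O_{\p^n}(-j)\oplus \O_{\p^n}(-j-1)^{\oplus c}\big).
$$
The former vanishes by \eqref{eq:kod}, the latter because $j+1\leq n$. By Serre duality,
$$
H^i(\p^n,G^\vee(-1-i))\cong H^{n-i}(\p^n,G(i-n))^\vee=0\qquad \text{for } 1\leq i\leq n.
$$
So $G^\vee(-1)$ is $0$--regular in the sense of Castelnuovo--Mumford, hence globally generated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
By \eqref{eq:G}, we have $H^i(X,\O_X)\cong H^i(\p^n,G)$ for $i>0$. If $\Delta=0$ we are done. Otherwise we apply Le Potier's theorem (see \cite[Thm. 7.3.5]{PAG}): for an ample bundle $\mathcal E$ on a smooth projective variety $P$, one has $H^j(P,\omega_P\otimes \mathcal E)=0$ for $j\geq {\rm rk}(\mathcal E)$. Taking $\mathcal E=G^\vee$ and dualizing, we find $H^i(\p^n,G)=0$ for $i\leq n-\Delta$.
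\end{proof}

\section{Proof of Theorem \ref{thm:main3}}\label{sec:proof3}

We need a version of Lemma \ref{lem:inj} for higher cohomology. We use Deligne's device of replacing the diagonal by a linear space (see \cite[\S\S 3 and 9]{FL}). As we have no control on the singularities of $R$, we work with its intersection complex. The following facts on the middle perversity hold with coefficients in any field $\F$ (see \cite[\S\S 2.2, 4.1, 4.2]{BBD} and \cite[Chapt. 5]{Di}):
\begin{itemize}
\item[(P1)] if $X$ is a local complete intersection of dimension $n$, then $\F_X[n]$ is perverse;
\item[(P2)] external products of perverse sheaves are perverse, and so are pull--backs via smooth morphisms, shifted by the relative dimension;
\item[(P3)] if $g$ is quasi--finite, then $Rg_*$ preserves ${}^pD^{\geq 0}$;
\item[(P4)] if $U$ is affine and $K\in {}^pD^{\geq 0}(U)$, then $H^j_c(U,K)=0$ for $j<0$ (Artin's theorem).
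\end{itemize}

\begin{proposition}\label{prop:barth}
Let $X$ be a complex projective variety of dimension $n$ which is a local complete intersection. Let $f: X\longrightarrow \p^n$ be a finite morphism, injective along a closed subvariety $R$ of dimension $\rho$. Then $f^*: H^i(\p^n,\Z)\longrightarrow H^i(X,\Z)$ is an isomorphism for $i\leq \rho$.
\end{proposition}

\begin{proof}
Write the points of $\p^{2n+1}$ as $[u:v]$, with $u,v\in \C^{n+1}$. The open subset $\Omega=\{u\neq 0,\ v\neq 0\}$ is a $\C^*$--bundle over $\p^n\times \p^n$, whose Euler class is, up to sign, the difference of the two hyperplane classes. The linear space $\Lambda=\{u=v\}$ has codimension $n+1$, lies in $\Omega$, and maps isomorphically to the diagonal. Let $V\longrightarrow R\times X$ be the pull--back of this bundle via $f\times f$, and let $g: V\longrightarrow \p^{2n+1}$ be the natural morphism, which is finite over $\Omega$. Since $f$ is injective along $R$, the set $g^{-1}(\Lambda)$ maps homeomorphically to $\{(x,x)\ :\ x\in R\}$, and we identify it with $R$.

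Fix a field $\F$. Let $I$ be the intersection complex of $R$ with coefficients in $\F$, normalized so that $I[\rho]$ is perverse, and let $I_V$ be its pull--back to $V$. By (P1)--(P3), the complex
$$
K=Rg_*I_V[\rho+n+1]
$$
belongs to ${}^pD^{\geq 0}(\p^{2n+1})$. The complement of $\Lambda$ is the union of $n+1$ affine open subsets. So (P4) and the Mayer--Vietoris spectral sequence give
$$
H^j_c(\p^{2n+1}\setminus \Lambda,K)=0\qquad \text{for } j<-n.
$$
Hence $H^j(\p^{2n+1},K)\longrightarrow H^j(\Lambda,K)$ is injective for $j\leq -n-1$. As $g$ is proper over a neighbourhood of $\Lambda$, this means that the restriction map
\begin{equation}\label{eq:res}
H^i(V,I_V)\longrightarrow H^i(R,I)
\end{equation}
is injective for $i\leq \rho$.

Set $A=H^*(R,I)$ and $B=H^*(X,\F)$. They are non--negatively graded modules over $\F[h]$, where $h$ has degree 2 and acts as the pull--back of the hyperplane class, and $A^0\neq 0$. By the K\"unneth formula and the Gysin sequence of $V\longrightarrow R\times X$, the space
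$$
A\otimes_{\F[h]}B=(A\otimes_\F B)\big/(h\otimes 1-1\otimes h)(A\otimes_\F B)
$$
injects into $H^*(V,I_V)$. Composing with \eqref{eq:res}, we get a map $A\otimes_{\F[h]}B\longrightarrow A$ which is injective in degrees $i\leq \rho$ and sends $a\otimes 1$ to $a$. Therefore in these degrees every element of $A\otimes_{\F[h]}B$ has the form $a\otimes 1$. In other words, if $Q$ is the cokernel of $\F[h]\longrightarrow B$, then $A\otimes_{\F[h]}Q$ vanishes in degrees $i\leq \rho$. If $Q^j$ is the lowest non--zero graded piece of $Q$, the piece of degree $j$ of $A\otimes_{\F[h]}Q$ is $A^0\otimes_\F Q^j\neq 0$. Hence $Q^i=0$ for $i\leq \rho$.

We have proved that $f^*: H^i(\p^n,\F)\longrightarrow H^i(X,\F)$ is surjective for $i\leq \rho$ and any field $\F$. For $\F=\mathbb Q$ it is also injective, because $f^*\O_{\p^n}(1)$ is ample. By the universal coefficient theorem it follows that, for $i\leq \rho$, the group $H^i(X,\Z)$ is free of the same rank as $H^i(\p^n,\Z)$, and that $f^*$ is surjective modulo every prime. So $f^*$ is an isomorphism.
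\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main3}]
Since $k\geq 2$, the tower \eqref{eq:tower} has weight at most $\Delta$ by \eqref{eq:delta}. We may assume $\Delta\leq n$. By Theorem \ref{thm:ram}, the composed map $X\longrightarrow \p^n$ is injective along a subvariety of dimension at least $n-\Delta$, and the first assertion follows from Proposition \ref{prop:barth}.

If $X$ is smooth and $\Delta\leq n-2$, we have $H^1(X,\Z)=0$, hence $H^1(X,\O_X)=0$. Then ${\rm Pic}(X)$ injects into $H^2(X,\Z)=\Z\cdot c_1(L)$, which proves the second assertion.
\end{proof}

\begin{remark}
The bound $\Delta\leq n-2$ for the Picard group is sharp. Let $n\geq 3$, let $X$ be a general divisor of bidegree $(n,2)$ in $\p^1\times \p^n$, and let $L$ be the pull--back of $\O_{\p^n}(1)$. Since $n+1$ general quadrics of $\p^n$ have no common point, the projection $X\longrightarrow \p^n$ is finite, of degree $n$. One has $h^0(X,L)=n+1$, so $\Delta=n-1$, whereas ${\rm Pic}(X)\cong \Z^2$ by the Lefschetz theorem.
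\end{remark}

\end{document}
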